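# Beam-size effect for correlated and focused bunches and particle losses at crab-waist colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single bremsstrahlung at $e^+e^-$ colliders is suppressed because the bunches are much narrower than the impact parameters that build up the standard cross section. The formulas in use for this beam-size effect assume uncorrelated particles and rigid bunches. We go beyond both assumptions. For a bunch in thermal equilibrium, at any density and temperature, we prove that Coulomb correlations cannot move the cut-off below a length of the order of the smaller of the zero-current bunch height and the height of the radiating beam. This excludes, for such a bunch, the "density effect" that puts the cut-off at the interparticle distance. For a hot bunch we bound the correlation correction from both sides. We also derive the cross section for bunches that change shape during the collision, and reduce the hourglass and crab-waist correction to a single integral. For the Super$B$ factory the loss cross section becomes 167.5 mb instead of 166 mb.

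## 1. Introduction: beam-size effect and its two assumptions

The process $e^+e^-\to e^+e^-\gamma$ involves impact parameters of up to centimetres, which real bunches cannot supply. The resulting deficit of photons, called the beam-size or MD-effect, was found with the MD-1 detector at VEPP-4 [1] and later seen at HERA [2]. Its quasi-classical theory was given in [3]. The quantum theory, with arbitrary transverse profiles and a crossing angle, was given in [4] and reviewed in [5].

The effect matters for the beam lifetime, since a particle that radiates about 1% of its energy is lost. For the Super$B$ factory [6], Kotkin and Serbo [7] found a loss cross section of 166 mb in place of the standard 265 mb. Piotrzkowski and Przybycien [8] applied the same theory to FCC-ee, and tracking programs for that collider now include the process [9]. These calculations rest on two assumptions.

The first is that the particles of a bunch are uncorrelated. Burkhardt and Kleiss [10] proposed instead to cut the impact parameters at half the mean distance between particles, $d$. This recipe gave 170 mb in [6]. The authors of [7] ascribed the agreement to the accident that $d$ is close to the bunch height. They objected to the recipe on physical and experimental grounds, but did not exclude it by a calculation. In [11] they had expressed the correlation correction through the unknown pair correlation function of the bunch and given an order-of-magnitude criterion for neglecting it. To our knowledge, no bound on this correction has been obtained.

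The second assumption is that the bunches are rigid. In the crab-waist scheme [12] the vertical size varies noticeably within the collision region. This variation was left out in [7]. In [8] it was estimated by dividing the vertical size by the luminosity reduction factor.

Here we address both points. Section 2 gives the qualitative picture. In Sec. 3 we derive the cross section for bunches of changing shape. In Sec. 4 we prove three bounds on the effect of correlations, Eqs. (16), (26) and (29), which are our main result. Section 5 treats Super$B$ and FCC-ee, and Sec. 6 compares our results with earlier ones.

We set $\hbar=c=1$. The electron mass is $m$, and $\lambda_e=1/m$, $r_e=\alpha/m$, $e^2=\alpha$, $C=0.577\ldots$. The radiating electron and the positron have Lorentz factors $\gamma_e$ and $\gamma_p$, and $y=E_\gamma/E_e$. The r.m.s. bunch sizes are $\sigma_H,\sigma_V,\sigma_z$. The crossing angle is $2\psi\ll1$, and $N_p$ is the number of positrons in a bunch.

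## 2. Qualitative description

A positron passing at impact parameter $b$ gives the electron a kick proportional to $1/b$. The radiation probability therefore falls as $1/b^2$, and the cross section contains a logarithm collected over $\lambda_e\lesssim b\lesssim\varrho_m$. The formation length $l_f$, the frequency $\omega$ of the equivalent photon and the range $\varrho_m$ are given by

$$
l_f=2\gamma_e\lambda_e\frac{1-y}{y},\qquad \omega\ge\frac1{2l_f},\qquad \varrho_m=\frac{\gamma_p}{\omega}. \tag{1}
$$

At Super$B$ with $y=0.01$ one has $l_f\approx1\ \mu$m and $\varrho_m\approx2$ cm. In flat bunches, pairs with $b\gg\sigma_V$ are rare, so the logarithm ends at $b\sim\sigma_V$. The length $l_f$ is much shorter than the collision region. Each part of that region thus contributes a logarithm of its own vertical size.

Could screening end the logarithm earlier? Consider the positron bunch in its rest frame, at temperature $T$, in a focusing potential $V$. In terms of the zero-current sizes $\sigma_{j0}$,

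$$
\frac VT=\sum_{j=1}^3\frac{x_j^2}{2\sigma_{j0}^2},\qquad 
\kappa_0^2\equiv\frac{\nabla^2V}{T}=\sum_{j=1}^3\frac1{\sigma_{j0}^2}. \tag{2}
$$

The repulsion cannot exceed the focusing, so the density obeys $4\pi e^2n\lesssim\nabla^2V$. The Debye radius then satisfies

$$
r_D^{-2}=4\pi e^2n/T\lesssim\kappa_0^2 . \tag{3}
$$

For a flat bunch this means $r_D\gtrsim\sigma_{V0}$, however many particles it holds. This is only a mean-field argument, and it says nothing about distances of order $d$. In Sec. 4.1 we obtain the same conclusion from the exact $N_p$-particle distribution.

## 3. MD-effect for bunches of arbitrary shape

We work at lowest order in $\alpha$, in the frame where a small transverse boost has made the collision head-on. We assume that:

(a) $\lambda_e\ll\sigma_V$, and the impact parameters that matter in the bunches are much smaller than $\varrho_m$;

(b) over the length $l_f$, the bunches keep their shape and the mean field deflects an electron by much less than $1/\gamma_e$.

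On longer scales the trajectories are arbitrary. In particular, the total deflection may exceed $1/\gamma_e$.

For one pair, the emission probability is given by the light-cone formula [13]

$$
dP(b)=\frac{\alpha m^2}{2\pi^2}\frac{dy}{y}\int d^2s\,
\Big\{y^2K_0^2(ms)+[1+(1-y)^2]K_1^2(ms)\Big\}\,
4\alpha^2\ln^2\frac{|\mathbf b+\mathbf s|}{b}. \tag{4}
$$

Here $\mathbf s$ is the transverse shift of the electron when it emits the photon. The last factor is the squared difference of two Coulomb phases.

For independent positrons, the interference terms add up to the radiation in the mean field [11]. This is coherent bremsstrahlung or beamstrahlung, and it is counted separately. Let $L(\mathbf b)\,d^2b$ be the mean number of pairs per bunch crossing whose actual trajectories pass each other at a separation within $d^2b$. Then $L=L(0)$ is the luminosity per crossing, and

$$
d\sigma_{\rm obs}=\frac1L\int d^2b\,L(\mathbf b)\,dP(b). \tag{5}
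$$

To evaluate (5), put $r_>=\max(b,s)$ and $r_<=\min(b,s)$. The Fourier series of the logarithm gives the average over the direction of $\mathbf s$:

$$
\overline{\ln^2\frac{|\mathbf b+\mathbf s|}{b}}=\ln^2\frac{r_>}{b}+\frac12\sum_{j\ge1}\frac1{j^2}\Big(\frac{r_<}{r_>}\Big)^{2j}. \tag{6}
$$

Choose $\lambda_e\ll b_1\ll\sigma_V$. For $b>b_1$ the right-hand side is $s^2/(2b^2)$. For $b<b_1$ we may set $L(\mathbf b)=L$ and integrate term by term. Since $\sum_{j\ge1}[j^2(j+1)]^{-1}+\sum_{j\ge2}[j^2(j-1)]^{-1}=1$, the inner region gives $\pi s^2L\,[\ln(b_1/s)+1]$. The two regions together give

$$
\pi s^2L\Big[\Lambda-\ln\frac{ms}2-C\Big], \tag{7}
$$

where

$$
\Lambda=\int_{b>b_{\min}}\frac{d^2b}{2\pi b^2}\,\frac{L(\mathbf b)}{L},\qquad b_{\min}=2e^{-1-C}\lambda_e . \tag{8}
$$

The integral over $x=ms$ follows from

$$
\int_0^\infty x^{\mu-1}K_\nu^2(x)\,dx=\frac{2^{\mu-3}\,\Gamma^2(\frac\mu2)\,\Gamma(\frac\mu2+\nu)\,\Gamma(\frac\mu2-\nu)}{\Gamma(\mu)} \tag{9}
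$$

and its derivative at $\mu=4$. The weights $x^3K_0^2$ and $x^3K_1^2$ have integrals $1/3$ and $2/3$. The corresponding mean values of $\ln(x/2)+C$ are $1/6$ and $-1/12$. Hence

$$
d\sigma_{\rm obs}=\frac{16}3\alpha r_e^2\frac{dy}y\Big[\Big(1-y+\frac34y^2\Big)\Lambda+\frac{1-y}{12}\Big]. \tag{10}
$$

All properties of the beams enter through the single number $\Lambda$. For rigid bunches $L(\mathbf b)$ is the convolution of the two transverse densities, and we recover the known result [4,5].

We shall need two special cases. For flat bunches the dependence of $L(\mathbf b)$ on $b_H$ can be dropped. Since the angular mean of $\ln|\sin\theta|$ is $-\ln2$,

$$
\Lambda=\int_{b_{\min}/2}^\infty\frac{db_V}{b_V}\,\frac{L(0,b_V)+L(0,-b_V)}{2L}. \tag{11}
$$

Next, keep only transverse momentum transfers $k>K$, where $1/\sigma_V\ll K\ll m$. This multiplies the field of a positron by $J_0(Kb)$, so (10) holds with

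$$
\Lambda_K=\int_{b_{\min}}^\infty J_0^2(Kb)\frac{db}b=1+\ln\frac mK . \tag{12}
$$

## 4. MD-effect for correlated particles

Let $\mathbf r_a=(\boldsymbol\varrho_a,z_a)$ be the positions of the positrons in their rest frame, and let $n(\mathbf r)$ be their mean density. At lowest order, the amplitude for any final state is a sum of one-particle terms,

$$
F=\sum_a f(\mathbf r_a),\qquad f\propto e^{-iqz},\qquad q=\omega/\gamma_p . \tag{13}
$$

The incoherent radiation is determined by $\langle|\delta F|^2\rangle$, where $\delta F=F-\langle F\rangle$. For independent particles this variance is $\int n|f|^2d^3r$, because the mean of the rapidly oscillating function $f$ is negligible. This value leads to (10).

### 4.1. Lower bound at any density and temperature

Consider bunches that are rigid during the collision. Let the positrons have the equilibrium distribution $P\propto e^{-H}$, where

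$$
H=\sum_a\frac{V(\mathbf r_a)}T+\sum_{a<b}u(\mathbf r_a-\mathbf r_b),\qquad u(\mathbf r)=\frac{e^2}{Tr}. \tag{14}
$$

Write the transverse density of the electrons as $g^2(\boldsymbol\varrho)$, with $g$ smooth, so that $L=\int ng^2d^3r$. Define

$$
\kappa^2=\kappa_0^2+\kappa_e^2+q^2,\qquad \kappa_e^2=\frac1L\int n\,|\nabla g|^2d^3r . \tag{15}
$$

The term $q^2\sim\varrho_m^{-2}$ is negligible. We show that, **for any $N_p$ and $T$, the observed cross section is at least the expression (10) with**

$$
\Lambda=\Lambda_{\min}=1+\ln\frac1{\kappa\lambda_e}, \tag{16}
$$

up to terms that vanish as $\kappa\lambda_e\to0$.

The method is the Bogoliubov inequality, which Mermin [14] used to bound the structure factor of a uniform plasma. We need a local form of it for a confined bunch. The use of the harmonicity of $1/r$ in averaging over displacements is also familiar from work on Coulomb gases [15].

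For a transverse vector $\mathbf k$ and $j=1,2,3$, put

$$
h(\mathbf r)=g(\boldsymbol\varrho)\,e^{-i\mathbf k\boldsymbol\varrho-iqz},\qquad
A_j=\sum_a\big[h(\mathbf r_a)\,\partial_{aj}H-\partial_jh(\mathbf r_a)\big]. \tag{17}
$$

The distribution $P$ vanishes faster than any power when two positrons coincide. Integration by parts therefore has no boundary terms. For any function $F$ of the positions it gives

$$
\langle A_j^*F\rangle=\Big\langle\sum_ah^*(\mathbf r_a)\,\partial_{aj}F\Big\rangle , \tag{18}
$$

and in particular $\langle A_j\rangle=0$. Take $F=A_j$ and integrate the term containing $\partial_{aj}H$ by parts once more:

$$
\langle|A_j|^2\rangle=\Big\langle\sum_a|\partial_jh(\mathbf r_a)|^2+\sum_{a,b}h(\mathbf r_a)h^*(\mathbf r_b)\,\partial_{aj}\partial_{bj}H\Big\rangle. \tag{19}
$$

Now sum over $j$. Since $\nabla^2u=0$ at nonzero distance, $\sum_j\partial_{aj}\partial_{bj}H=\kappa_0^2\delta_{ab}$. The interaction drops out exactly:

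$$
\sum_{j=1}^3\langle|A_j|^2\rangle=\int n\big(|\nabla h|^2+\kappa_0^2|h|^2\big)d^3r=L\,(k^2+\kappa^2). \tag{20}
$$

The emission probability depends on the electron beam only through its density. We may therefore describe that beam by the wave function $g$. Then $\mathbf k$ is the total transverse momentum of the final electron and photon. Choose $\kappa\ll K\ll m$ and treat two regions separately.

*Region $k<K$.* Here the equivalent photon approximation applies. The amplitude is the Compton amplitude contracted with

$$
\mathbf X_{\mathbf k}=\sum_a\mathbf f(\mathbf r_a),\qquad
\mathbf f(\mathbf r)=e^{-iqz}\int d^2\varrho'\,g(\boldsymbol\varrho')\,e^{-i\mathbf k\boldsymbol\varrho'}\,
\frac{\boldsymbol\varrho'-\boldsymbol\varrho}{|\boldsymbol\varrho'-\boldsymbol\varrho|^2}. \tag{21}
$$

After the sum over spins and over the photon azimuth, the rate is proportional to $\langle|\delta\mathbf X_{\mathbf k}|^2\rangle$. Its normalization follows from Parseval's identity, because for independent particles $\int\langle|\delta\mathbf X_{\mathbf k}|^2\rangle\,d^2k/(2\pi)^2=\int L(\mathbf b)\,d^2b/b^2$. Comparing with (8), this region contributes to $\Lambda$ the amount

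$$
\Lambda_<=\frac1{(2\pi)^3L}\int_{k<K}d^2k\,\langle|\delta\mathbf X_{\mathbf k}|^2\rangle . \tag{22}
$$

Gauss's law gives $\nabla_\perp\!\cdot\mathbf f=-2\pi h$. Hence, by (18),

$$
\sum_{j=1,2}\langle A_j^*\,\delta X_{\mathbf k j}\rangle=-2\pi\int n|h|^2d^3r=-2\pi L .
$$

The Cauchy–Schwarz inequality and (20) now give

$$
\langle|\delta\mathbf X_{\mathbf k}|^2\rangle\ge\frac{(2\pi)^2L}{k^2+\kappa^2},\qquad
\Lambda_<\ge\frac12\ln\Big(1+\frac{K^2}{\kappa^2}\Big)>\ln\frac K\kappa . \tag{23}
$$

*Region $k>K$.* Here $k$ is much larger than the momenta contained in $g$. The function $f$ is then the plane-wave bremsstrahlung amplitude times $h$, up to relative terms of order $\kappa/K$. For $F=\sum_ah(\mathbf r_a)$, Eq. (18) gives $\mathrm{Im}\langle A_j^*F\rangle=-k_jL$ for $j=1,2$. Using (20) again,

$$
\langle|\delta F|^2\rangle\ge L\,\frac{k^2}{k^2+\kappa^2}. \tag{24}
$$

The neglected terms of $f$ enter only the one-particle integral (18), so correlations cannot enhance their effect on this bound. Independent particles give $\langle|\delta F|^2\rangle=L$. This region thus contributes at least its uncorrelated value, given by (10) and (12), up to terms that vanish with $\kappa/K$. Adding (23) to (12) cancels $K$ and proves (16).

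A crossing angle replaces the horizontal coordinate $x$ in $h$ and $\mathbf f$ by $x+\psi z/\gamma_p$. This changes (20) only by a relative amount of order $\psi/\gamma_p$.

The distance $d$ does not appear in (16). For a flat Gaussian electron beam of height $\sigma_{eV}$, one has $\kappa_e\le1/(2\sigma_{eV})$ whenever the positron profile decreases away from the common median plane. For equal flat Gaussian beams with $\sigma_V\approx\sigma_{V0}$,

$$
\kappa_e^2=\frac1{8\sigma_V^2},\qquad \Lambda_{\min}=\ln\frac{\sigma_V}{\lambda_e}+0.94 .
$$

This is only 1.04 below the uncorrelated value in Eq. (33). The constant in (16) cannot be raised within Debye–Hückel theory. For a wide bunch dominated by space charge, Eq. (3) becomes an equality, and the Debye–Hückel structure factor $k^2/(k^2+\kappa_0^2)$ saturates (23) and (24).

### 4.2. Two-sided bound for a hot bunch

We keep the interaction (14) but use the grand canonical ensemble, with activity $\zeta(\mathbf r)\propto e^{-V/T}$. Introduce the ratio of the space-charge potential energy to the temperature,

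$$
\Theta=\max_{\mathbf r}\int\zeta(\mathbf r')\,u(\mathbf r-\mathbf r')\,d^3r' . \tag{25}
$$

Let $d\sigma_0$ be the cross section (10) for independent particles with the same mean distribution. We show that **for $\Theta<1$**

$$
\left|\frac{d\sigma_{\rm obs}}{d\sigma_0}-1\right|\le\frac\Theta{1-\Theta}. \tag{26}
$$

The argument adapts an interpolation in the activity that is used in the theory of repulsive gases [16].

Write the pair correlation function as $c(\mathbf r,\mathbf r')=n(\mathbf r)[n(\mathbf r'|\mathbf r)-n(\mathbf r')]$. Here $n(\cdot|\mathbf r)$ is the density in the presence of a fixed positron at $\mathbf r$, that is, the density for the activity $\zeta(\mathbf r')e^{-u(\mathbf r-\mathbf r')}$. Define

$$
G=\sup\int|n(\mathbf r'|\mathbf r)-n(\mathbf r')|\,d^3r', \tag{27}
$$

where the supremum runs over all $\mathbf r$ and all activities $\zeta'\le\zeta$. Since $u\ge0$, a density never exceeds its activity. Hence $G\le2\int\zeta\,d^3r$ is finite.

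Fix $\mathbf r$ and $\zeta'$. Put $M(\mathbf r')=1-e^{-u(\mathbf r-\mathbf r')}$, so that $0\le M\le u$. The activities $\zeta_t=\zeta'(1-tM)$, $0\le t\le1$, connect the two densities in (27). With $\mu_t=M/(1-tM)$, differentiation of the grand canonical average gives

$$
\partial_tn_t(\mathbf r')=-n_t(\mathbf r')\mu_t(\mathbf r')-\int c_t(\mathbf r',\mathbf r'')\,\mu_t(\mathbf r'')\,d^3r'' . \tag{28}
$$

By (27), $\int|c_t(\mathbf r',\mathbf r'')|\,d^3r'\le G\,n_t(\mathbf r'')$. Also $n_t\mu_t\le\zeta_t\mu_t\le\zeta M$. Therefore $\int|\partial_tn_t|\,d^3r'\le(1+G)\Theta$. Integrating over $t$ and taking the supremum gives $G\le(1+G)\Theta$, so $G\le\Theta/(1-\Theta)$.

Finally, for the amplitude (13),

$$
\langle|\delta F|^2\rangle=\int n|f|^2d^3r+\iint c(\mathbf r,\mathbf r')f(\mathbf r)f^*(\mathbf r')\,d^3r\,d^3r' .
$$

Since $|f(\mathbf r)f(\mathbf r')|\le\frac12\big(|f(\mathbf r)|^2+|f(\mathbf r')|^2\big)$, the modulus of the second term is at most $G$ times the first. Summing over final states proves (26).

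In equilibrium the momenta are independent of the positions and of each other. The proof is therefore unchanged if $f$ also depends on the momentum. Thus (26) covers focusing, the crab waist and any other single-particle motion before the collision.

### 4.3. Bunch out of equilibrium

Now let the positions $\mathbf r_a$ have an arbitrary joint distribution, even a crystalline one. Suppose that before a rigid collision each positron receives an independent Gaussian displacement. Let its three components be independent, with horizontal and longitudinal r.m.s. values $\Delta_x$ and $\Delta_z$ in the collider frame. Such displacements arise when random momenta are converted into positions by the lattice. Then

$$
d\sigma_{\rm obs}\ge\big(1-e^{-\Delta^2/4l_f^2}\big)\,d\sigma_0,\qquad
\frac1{\Delta^2}=\frac1{\Delta_z^2}+\frac{\psi^2}{\Delta_x^2}. \tag{29}
$$

This is a Debye–Waller argument. The variance of $F$ is at least its mean variance at fixed initial positions, which is $\sum_a\big\langle\,\overline{|f|^2}-|\overline f|^2\big\rangle$. The bar denotes the average over the displacement.

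In collider coordinates, $f$ is $e^{-i\omega z}$ times a function of $x+\psi z$ and the vertical coordinate. When those two are fixed, $z$ is Gaussian with variance $\Delta^2$. Hence $|\overline f|^2\le e^{-\omega^2\Delta^2}\,\overline{|f|^2}$, and (29) follows from (1).

## 5. MD-effect for the Super$B$ factory and FCC-ee

Consider flat Gaussian bunches of equal sizes with vertical beta function $\beta$. We neglect the horizontal angular spread and the pinch effect.

Let $x_e$ and $x_p$ be the horizontal distances of an electron and a positron from their own beam axes. Let $\ell$ be the longitudinal coordinate at which they meet. These variables are independent, with variances $\sigma_H^2$, $\sigma_H^2$ and $\sigma_z^2/2$. The horizontal impact parameter is $b_H=x_e-x_p+2\psi\ell$.

The crab waist places the two vertical waists at $\ell_e=-wx_e/(2\psi)$ and $\ell_p=wx_p/(2\psi)$. Here $w=1$ for the full crab waist and $w=0$ without it. At given $x_e,x_p,\ell$, the vertical impact parameter is Gaussian with variance $2\sigma_V^2(1+Q)$, where

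$$
Q=\frac{(\ell-\ell_e)^2+(\ell-\ell_p)^2}{2\beta^2}. \tag{30}
$$

Equation (11) requires $b_H=0$. Under this condition $\ell$ and $v=x_e+x_p$ are independent Gaussian variables. Their variances are $\sigma_z^2/[2(1+\Phi^2)]$ and $2\sigma_H^2$, where $\Phi=\psi\sigma_z/\sigma_H$. Moreover $\ell-\ell_{e,p}=(1-w/2)\ell\pm wv/(4\psi)$. Thus $Q=\eta_1\xi_1^2+\eta_2\xi_2^2$, with independent standard normal $\xi_{1,2}$ and

$$
\eta_1=\frac{(1-w/2)^2\sigma_z^2}{2\beta^2(1+\Phi^2)},\qquad \eta_2=\frac{w^2\sigma_H^2}{8\psi^2\beta^2}. \tag{31}
$$

The luminosity is reduced by the factor $R=\langle(1+Q)^{-1/2}\rangle$, and

$$
\frac{L(0,b_V)}L=\frac1R\Big\langle(1+Q)^{-1/2}\exp\Big[-\frac{b_V^2}{4\sigma_V^2(1+Q)}\Big]\Big\rangle. \tag{32}
$$

Substitution in (11) gives $\Lambda=\Lambda_0+\Delta\Lambda$, where

$$
\Lambda_0=\ln\frac{2\sigma_V}{\lambda_e}+1+\frac C2,\qquad
\Delta\Lambda=\frac1{2R}\Big\langle\frac{\ln(1+Q)}{\sqrt{1+Q}}\Big\rangle. \tag{33}
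$$

The term $\Lambda_0$ is the flat-beam limit of the result of [7]. To evaluate the averages, write $(1+Q)^{-\nu}=\int_0^\infty t^{\nu-1}e^{-t(1+Q)}dt/\Gamma(\nu)$, average over $\xi_{1,2}$, and differentiate at $\nu=1/2$. This gives

$$
R=\int_0^\infty W\,dt,\qquad
\Delta\Lambda=-\ln2-\frac C2-\frac1{2R}\int_0^\infty W\ln t\,dt,
$$

$$
W=\frac{e^{-t}}{\sqrt{\pi t\,(1+2\eta_1t)(1+2\eta_2t)}}. \tag{34}
$$

With the normalized weight $(1+Q)^{-1/2}/R$, the mean of $\sqrt{1+Q}$ is $1/R$. Jensen's inequality therefore gives

$$
0<\Delta\Lambda<\ln(1/R). \tag{35}
$$

The dependence on $b_H$ dropped in (11) is easy to restore at first order. Its effect comes from $|b_H|\gg|b_V|$, where $b^2\approx b_H^2$. The integral of $L(\mathbf b)$ over $b_V$ is a Gaussian in $b_H$ of variance $2\sigma_H^2(1+\Phi^2)$, whatever the vertical focusing. Equation (8) then adds $-\sigma_V/(R\sigma_H\sqrt{1+\Phi^2})$ to $\Lambda$. This is $-4\cdot10^{-4}$ at Super$B$, and we omit it.

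Table 1 lists the design parameters [6,17]. Table 2 gives the values that follow from (31)–(34).

**Table 1.** Beam parameters.

| | $\sigma_H$, μm | $\sigma_V$, nm | $\sigma_z$, mm | $\beta$, mm | $2\psi$, mrad |
|---|---|---|---|---|---|
| Super$B$ | 5.657 | 35 | 6 | 0.3 | 34 |
| FCC-ee, $Z$ | 6.4 | 28 | 12.1 | 0.8 | 30 |
| FCC-ee, $t\bar t$ | 38.2 | 68 | 2.54 | 1.6 | 30 |

**Table 2.** The beam-size logarithm and its focusing correction.

| | $\Lambda_0$ | $w$ | $\eta_1$ | $\eta_2$ | $R$ | $\Delta\Lambda$ | $\ln(1/R)$ |
|---|---|---|---|---|---|---|---|
| Super$B$ | 13.396 | 0 | 0.613 | 0 | 0.841 | 0.157 | 0.173 |
| | | 1 | 0.153 | 0.154 | 0.889 | 0.113 | 0.118 |
| FCC-ee, $Z$ | 13.173 | 0 | 0.142 | 0 | 0.944 | 0.055 | 0.058 |
| | | 1 | 0.036 | 0.036 | 0.968 | 0.032 | 0.033 |
| FCC-ee, $t\bar t$ | 14.061 | 0 | 0.632 | 0 | 0.838 | 0.159 | 0.177 |
| | | 1 | 0.158 | 0.317 | 0.850 | 0.154 | 0.163 |

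Integrating (10) over $0.01<y<1$, we obtain

$$
\sigma_{\rm obs}=(12.33\,\Lambda+0.93)\ \text{mb}. \tag{36}
$$

For Super$B$ this is 166.1 mb for rigid bunches, in agreement with [7], and 168.1 mb with the hourglass effect alone. With the full crab waist,

$$
\sigma_{\rm obs}=167.5\ \text{mb}. \tag{37}
$$

Assumption (b) holds well for $E_e=7$ GeV, $E_p=4$ GeV and $N_p\approx6\cdot10^{10}$. The ratio $l_f/\beta$ is below $4\cdot10^{-3}$. The largest deflection over $l_f$, in units of $1/\gamma_e$, is $2N_pr_el_f/(\sigma_H\sigma_z)\approx10^{-2}$. For FCC-ee we quote only $\Lambda$, because there the deflection is larger near the loss threshold.

We now apply the bounds of Sec. 4 to Super$B$.

* For rigid bunches with $\sigma_V\approx\sigma_{V0}$, Eq. (16) gives $\Lambda_{\min}=12.36$. Hence $\sigma_{\rm obs}\ge153$ mb at any temperature and bunch population.

* For small $\Theta$, the potential at the centre of a long Gaussian bunch gives

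$$
\Theta\approx\sqrt{\frac2\pi}\,\frac{N_pr_e}{\gamma_p\sigma_z}\,\frac mT\,\ln\frac{4\gamma_p\sigma_z}{\sigma_H+\sigma_V}\approx\frac{26\ \text{eV}}T. \tag{38}
$$

  By (26), the correlation correction is below 1% for $T>3$ keV. It is below $10^{-4}$ if $T$ is taken as the vertical temperature at the waist, $m(\gamma_p\sigma_V/\beta)^2\approx0.4$ MeV.

* As an illustration of (29), take $\Delta_z=9\ \mu$m and $\Delta_x=0.3\ \mu$m. The former results from a path-length dispersion of 1 cm at the design energy spread, and the latter is 5% of $\sigma_H$. Pre-existing correlations then lower the cross section by less than one part in $10^6$.

## 6. Discussion

A cut-off proportional to $d$ gives $\Lambda=\ln(d/\lambda_e)+\text{const}$. At fixed beam sizes this falls without limit, as $-\frac13\ln N_p$. It violates (16) once $d\ll1/\kappa$, so the recipe of [10] is not a valid law for an equilibrium bunch with Coulomb interaction. At Super$B$, where $d\approx\sigma_V$, Eq. (16) alone does not separate the two pictures. Equations (26) and (29) do so within their domains, since they leave no room for a sizeable suppression by correlations. The objection raised in [7] thus becomes a set of inequalities that require no knowledge of the correlation function of [11].

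The focusing correction is modest. It raises the losses by 0.8% at Super$B$, and raises $\Lambda$ by 0.25–1.1% at FCC-ee. Equation (35) shows that the replacement $\sigma_V\to\sigma_V/R$ of [8] always overestimates it, although only slightly for these machines. A program that models the effect by a sharp cut $k>K$ reproduces (10) if, according to (12) and (33), it uses

$$
K=0.375\,e^{-\Delta\Lambda}/\sigma_V .
$$

These results have limits. A real bunch has different temperatures in its three planes, and they vary around the ring. Equation (16) allows any temperature but assumes equilibrium. Equation (26) is useful only for a hot bunch, and its numerical value in (38) is that of the static model (14). Equation (29) allows any initial state but neglects the interaction while the displacements are acquired. We have not solved the full kinetic problem for a storage ring, which would be needed, for instance, near a collective instability. Finally, (37) is the lowest-order bremsstrahlung cross section for a sharp energy acceptance. Radiative corrections and other loss channels are not included.
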